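\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\rg}{\mathbf{RG}}
\newcommand{\grdy}{\textsc{Greedy}}
\newcommand{\late}{\mathrm{late}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Rounded Greedy for Packet Forwarding on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online forwarding of unit-size packets along a directed line of $k$ routers, each of which can send one packet per step. In 2014 Antoniadis et al.\ asked whether any online algorithm is $O(1)$-competitive for maximum flow time. Constant ratios have been known only with extra speed, or for packets that cross at most two routers. For the latter case Boyar et al.\ recently analyzed a natural algorithm, \grdy, and conjectured that it is $O(1)$-competitive in general. We answer the question and refute the conjecture. We also show that average flow time has no such guarantee, even with constant extra speed.
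\begin{itemize}
\item We give a deterministic algorithm that is $7$-competitive for maximum flow time, for packets of all lengths and without extra speed. Each router looks only at its own buffer. The algorithm is a rounded form of \grdy; without the rounding the ratio is $\Omega(\log k/\log\log k)$.
\item For average flow time, every randomized algorithm with constant integer speed $s$ has ratio $\Omega((\log k)^{1/(2s+1)})$. A constant ratio requires speed $\Omega(\log\log k)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Packets are released over time at the routers of a directed line, and each must travel to a destination further to the right. A router that holds several packets must choose which one to send. The \emph{flow time} of a packet is the time from its release to its delivery. The line is the simplest network in which the choice made at one router determines whether another router has work to do, so it is a basic test of whether forwarding policies can give worst-case guarantees on delay.

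Antoniadis et al.~\cite{ABC} began the competitive analysis of flow time in this model. For maximum flow time they showed that Earliest Arrival and Furthest-To-Go are $O(1)$-competitive with any fixed amount of extra speed, but not at unit speed. They left open whether any algorithm is $O(1)$-competitive at unit speed. The first progress came from Boyar, Favrholdt, Larsen, Schewior and van Stee~\cite{BFLSS}. Their algorithm \grdy\ sends the packet with the largest \emph{projected flow time}, which is the flow time the packet would have if it never waited again. They proved that its ratio is exactly $2-2^{1-k}$ when every packet crosses at most two routers, and that no algorithm has a ratio below $4/3$. They conjectured that the ratio of \grdy\ is constant, possibly $2$, for packets of all lengths. For average flow time, \cite{ABC} rules out a constant ratio at unit speed, which leaves the question of whether constant extra speed helps.

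The difficulty at unit speed is that a lost step may never be recovered. Serving old packets first can leave a downstream router idle, and a steady stream of arrivals then preserves the resulting backlog forever. Serving far-travelling packets first avoids this but starves the others. Can one policy avoid both failures? Is \grdy\ such a policy? Does constant extra speed suffice for average flow time? The answers are yes, no and no.

\medskip
\noindent{\bf Results:} All results are for unit-size packets and unbounded buffers.
\begin{itemize}
\item The algorithm \emph{Rounded Greedy} ($\rg$) is $7$-competitive for maximum flow time (Theorem~\ref{thm:main}). This resolves the open problem of \cite{ABC}. A router needs only the time, its own index, and the release times and destinations of the packets it holds.
\item \grdy\ has ratio $\Omega(\log k/\log\log k)$ however it breaks ties (Theorem~\ref{thm:greedy}). This refutes the conjecture of \cite{BFLSS}.
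\item No algorithm, even a randomized and centralized one, is $O(1)$-speed $O(1)$-competitive for average flow time (Theorem~\ref{thm:avg}). The speed needed for a constant ratio lies between $\Omega(\log\log k)$ and $\floor{\log_2k}+1$.
\end{itemize}

The last step of our upper bound resembles the self-charging method that Chekuri, Im and Moseley~\cite{CIM}, building on Edmonds and Pruhs~\cite{EP}, used to analyze Longest Wait First in broadcast scheduling. In that method, cost that cannot be charged to the optimum is charged to a fraction $\delta<1$ of the algorithm's own cost. Section~\ref{sec:overview} describes the resemblance.

\medskip
\noindent{\bf Notation and Formal Definitions:} The routers are $1,\dots,k$. A packet $p$ has an integer release time $r_p$ and a \emph{path} $[a_p,b_p]$, the routers that must forward it. Its length is $\ell_p=b_p-a_p+1$. It is available at router $a_p$ from step $r_p$ on, and an online algorithm first learns of it then. In each step $t$, each router may forward one available packet, which is available at the next router in step $t+1$. If $b_p$ forwards $p$ in step $t$, the flow time of $p$ is $t+1-r_p$. Instances are finite. We write $\opt$ both for a fixed optimal offline schedule and for its value, and likewise for algorithms.

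An algorithm is $c$-competitive if its expected cost is at most $c\cdot\opt+c'$ for some $c'$ that does not depend on the input. Our upper bounds have $c'=0$, and our lower bounds hold for every $c'$. An algorithm with speed $s$ may forward $s$ packets per router and step, while $\opt$ has speed $1$~\cite{KP}. Average and total flow time have the same competitive ratios, so we work with the total.

\medskip
\noindent{\bf Related Work:} The closest work is \cite{ABC,BFLSS}. Like \cite{BFLSS}, we compare the backlog of each router with its backlog in $\opt$. Our bad instance for \grdy\ also starts from their basic move, a burst of short packets followed by longer ones. Havill~\cite{Havill} studied online makespan on lines and rings. Im and Moseley~\cite{IM} obtained constant ratios for total flow time with constant speed on trees, in a model where jobs enter at the root and the scheduler chooses their destinations. Adversarial queueing theory~\cite{BKRSW,AAFLLK} bounds queues and delays in terms of the injection rate and not in terms of the optimum.

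Several of our ingredients have precedents. Measuring time along diagonals is standard for routing on lines; see~\cite{EM}. Lemma~\ref{lem:drain} is in the spirit of the classical analysis of greedy routing~\cite{MP}. Grouping packets into time frames is common in adversarial queueing~\cite{AAFLLK}, and groups that widen with age appear in exponential histograms~\cite{DGIM}. Recursive instances that reveal a hidden choice too late are used for other online problems with delay~\cite{Touitou}.

\subsection{Overview of Analysis}\label{sec:overview}

We call step $t$ at router $i$ \emph{slot} $t-i$, so that a packet that does not wait stays in one slot. The \emph{key} of packet $p$ is
\[
\kappa_p=r_p-b_p-1 .
\]
The projected flow time of $p$ in slot $\theta$ is $\theta-\kappa_p$. Thus \grdy\ forwards a packet of smallest key. Our algorithm first rounds each key, with a precision proportional to the projected flow time, and resolves the resulting ties by Furthest-To-Go.

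\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm}: $\rg$, at one router in slot $\theta$
\begin{itemize}
\item The \emph{level} of a packet $p$ is the largest $j\ge0$ with $\floor{\theta/2^j}-\floor{\kappa_p/2^j}\ge2$, or $0$ if there is none. The \emph{rounded key} of a packet $p$ of level $j$ is $2^j\floor{\kappa_p/2^j}$.
\item Forward an available packet of smallest rounded key. Break ties in favor of the largest $b_p$, and remaining ties arbitrarily.
\end{itemize}
\end{minipage}}
\end{center}

The analysis in \cite{CIM} separates \emph{self-chargeable} requests, whose cost is comparable to their cost in $\opt$, from requests that $\opt$ has served earlier. The latter are paid for by the algorithm's own cost. This gives an inequality $\alg\le\delta\cdot\alg+\rho\cdot\opt$ with $\delta<1$.

Our bound can be written in the same form. Take a power of two $\Delta$ that is a constant fraction of the \emph{algorithm's} maximum flow time. If $\Delta<\opt$, the instance is self-chargeable. Otherwise, cut the keys into batches of width $\Delta$. By the time a batch reaches level $\log_2\Delta$, $\opt$ has already delivered it. We charge the backlog of such overdue packets at a router to the algorithm's own backlog one period earlier, at the same router or one upstream. The tie-breaking rule ensures that nothing is lost in this charge, so no error accumulates over time or along the line. What remains is the cost of rounding, at most $3\Delta$, and we charge it to the algorithm itself. The result is $\rg\le\frac67\rg+\opt$.

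In \cite{CIM}, overcharging is controlled by Hall's theorem and extra speed. We have no extra speed, and rely on a counting argument that uses the order of the routers.

\subsection{Preliminaries}

Three facts follow from the definitions and hold in every schedule.
\begin{itemize}
\item[(S1)] Packet $p$ is released in slot $r_p-a_p=\kappa_p+\ell_p$.
\item[(S2)] If router $i<b_p$ forwards $p$ in slot $\theta$, then $p$ is available at router $i+1$ in the same slot. In particular, the slots in which $p$ is forwarded do not decrease along its path.
\item[(S3)] If router $b_p$ forwards $p$ in slot $\theta$, then the flow time of $p$ is $\theta-\kappa_p$.
\end{itemize}
A packet \emph{needs} router $x$ at the start of slot $\theta$ if $x$ is on its path and has not forwarded it in an earlier slot. For a set $\Pi$ of packets, let $n_x(\Pi,\theta)$ be the number of its packets that need $x$ at the start of slot $\theta$.

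\begin{definition}
A set $\Pi$ is \emph{favored} in slot $\theta$ if all its packets are released in slot $\theta$ or earlier, and every router at which a packet of $\Pi$ is available in slot $\theta$ forwards a packet of $\Pi$ in that slot.
\end{definition}

The next lemma says that the largest backlog of a favored set falls by one in every slot, even if some routers are idle.

\begin{lemma}\label{lem:drain}
If $\Pi$ is favored in slots $\theta,\dots,\theta+u-1$, then for every router $x$,
\[
n_x(\Pi,\theta+u)\le\max\Bigl\{0,\ \max_{e\le x}n_e(\Pi,\theta)-u\Bigr\}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the case $u=1$ for all routers and iterate. Let $Q$ be the set counted by $n_x(\Pi,\theta)$. The claim is clear if $Q$ is empty or if $x$ forwards a packet of $\Pi$ in slot $\theta$. Assume neither holds, so no packet of $Q$ is available at $x$ in slot $\theta$.

Each packet of $Q$ is available in slot $\theta$ at the first router that it needs. Let $e<x$ be the rightmost router in $[1,x]$ at which some packet of $Q$ is available in this slot. Then every packet of $Q$ needs $e$ at the start of the slot. Router $e$ forwards some $q\in\Pi$. If $q$ were in $Q$, it would be available at $e+1\le x$ in the same slot by (S2), contrary to the choice of $e$. Hence $n_e(\Pi,\theta)\ge|Q|+1=n_x(\Pi,\theta+1)+1$.
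\end{proof}

In the lower bounds we describe offline schedules by \emph{plans}. A plan assigns a slot $\sigma_p$ to each packet so that packets with the same slot have disjoint paths. If $\sigma_p\ge\kappa_p+\ell_p$ for all $p$, then forwarding each $p$ along its whole path in slot $\sigma_p$ is a feasible schedule. In it $p$ has flow time $\sigma_p-\kappa_p$.

\section{Minimizing Maximum Flow Time}\label{sec:max}

The main work of this section is the following lemma.

\begin{lemma}\label{lem:scale}
If $\Delta\ge\opt$ is a power of two, then $\rg\le3\Delta+\opt$.
\end{lemma}

The competitive ratio follows from it by a suitable choice of $\Delta$.

\begin{theorem}\label{thm:main}
For maximum flow time, $\rg\le7\cdot\opt$ on every instance.
\end{theorem}

\begin{proof}
Since $\opt\ge1$, we may assume $\rg>7$. Let $\Delta$ be the largest power of two that is at most $\frac27\rg$, so that $\Delta>\frac17\rg$. If $\Delta<\opt$, then $\rg<7\Delta<7\cdot\opt$. Otherwise Lemma~\ref{lem:scale} gives $\rg\le\frac67\rg+\opt$, and again $\rg\le7\cdot\opt$.
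\end{proof}

\subsection{Analysis of a Fixed Scale}

We now prove Lemma~\ref{lem:scale}. Write $F=\opt$ and $\Delta=2^j\ge F$. For an integer $\beta$, \emph{period} $\beta$ is the set of slots in $[\beta\Delta,(\beta+1)\Delta)$, and \emph{batch} $\beta$ is the set of packets with keys in that range. Let $P_\beta$ be the union of all batches up to and including $\beta$.

We first look at $\opt$. By (S1)--(S3), it forwards $p$ only in the slots $\kappa_p+1,\dots,\kappa_p+F$. So it forwards packets of batch $\beta$ only in period $\beta$ and in the first $F$ slots of period $\beta+1$. Also $\ell_p\le F$, so all packets of $P_\beta$ are released before period $\beta+2$.

Let $\late_x(\beta)$ be the number of packets of batch $\beta$ that $\opt$ forwards at router $x$ in period $\beta+1$. Then
\begin{equation}\label{eq:late}
\late_x(\beta)\le F .
\end{equation}
For $e\le x$, let $\load_{e,x}(\beta)$ be the number of packets of batch $\beta$ whose path contains both $e$ and $x$.

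\begin{lemma}\label{lem:opt}
For all $\beta$ and all $e\le x$, \ $\late_e(\beta-1)+\load_{e,x}(\beta)\le\Delta+\late_x(\beta)$.
\end{lemma}

\begin{proof}
The two terms on the left count packets from different batches. In $\opt$, router $e$ forwards at most $\Delta$ of these packets in period $\beta$, and this includes all those counted by $\late_e(\beta-1)$. Any other one belongs to batch $\beta$, has $x$ on its path, and is forwarded by $e$ in period $\beta+1$. By (S2) it is forwarded by $x$ in period $\beta+1$ too, so it is counted by $\late_x(\beta)$.
\end{proof}

Next we show that $\rg$ gives each batch one period in which it is ordered by destination, although $\rg$ does not know $\Delta$.

\begin{lemma}\label{lem:order}
In every slot of period $\beta+2$, the following sets are favored by $\rg$:
\begin{itemize}
\item[(a)] $P_{\beta-1}$;
\item[(b)] $P_{\beta-1}\cup\{p\text{ in batch }\beta: b_p\ge x\}$, for each router $x$.
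\end{itemize}
\end{lemma}

\begin{proof}
All these packets have been released. Fix a slot $\theta$ in period $\beta+2$ and a packet $p$ in some batch $\beta'$. Put $d_i=\floor{\theta/2^i}-\floor{\kappa_p/2^i}$. Then $d_j=\beta+2-\beta'$, and $d_{i+1}\le\lceil d_i/2\rceil$ for all $i$.

If $\beta'\ge\beta$, then $d_j\le2$, and hence $d_i\le1$ for all $i>j$. So $p$ has level at most $j$ and rounded key at least $\beta'\Delta$. If $\beta'=\beta$, the level is exactly $j$ and the rounded key is exactly $\beta\Delta$. If $\beta'<\beta$, the rounded key is at most $\kappa_p<\beta\Delta$.

Thus every router prefers $P_{\beta-1}$ to batch $\beta$, and batch $\beta$ to all later batches. Within batch $\beta$ it prefers larger $b_p$.
\end{proof}

The next lemma is the charging step. It bounds the overdue backlog of $\rg$ by the backlog that $\opt$ had two periods earlier.

\begin{lemma}\label{lem:inv}
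In the schedule of $\rg$, \ $n_x(P_\beta,(\beta+3)\Delta)\le\late_x(\beta)$ for all $\beta$ and $x$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. The claim is trivial while $P_\beta$ is empty. Fix $x$, and let $\Pi$ be the set in Lemma~\ref{lem:order}(b). For every $e\le x$,
\begin{align*}
n_e(\Pi,(\beta+2)\Delta)
&\le n_e(P_{\beta-1},(\beta+2)\Delta)+\load_{e,x}(\beta) &&\text{[definition of $\Pi$]}\\
&\le \late_e(\beta-1)+\load_{e,x}(\beta) &&\text{[induction]}\\
&\le \Delta+\late_x(\beta). &&\text{[Lemma~\ref{lem:opt}]}
\end{align*}
The set $\Pi$ is favored in all $\Delta$ slots of period $\beta+2$. Lemma~\ref{lem:drain} therefore gives $n_x(\Pi,(\beta+3)\Delta)\le\late_x(\beta)$. Every packet of $P_\beta$ that needs $x$ belongs to $\Pi$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $p$ be in batch $\beta$. By Lemma~\ref{lem:inv} and \eqref{eq:late}, each router is needed by at most $F$ packets of $P_\beta$ at the start of period $\beta+3$. By Lemma~\ref{lem:order}(a), applied to $\beta+1$, the set $P_\beta$ is favored throughout that period, which has $\Delta\ge F$ slots. By Lemma~\ref{lem:drain}, no packet of $P_\beta$ needs any router at the start of slot $(\beta+3)\Delta+F$. Since $\kappa_p\ge\beta\Delta$, (S3) shows that the flow time of $p$ is less than $3\Delta+F$.
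\end{proof}

\subsection{Analysis of \grdy}

Without rounding, the losses at successive routers can add up.

\begin{theorem}\label{thm:greedy}
Let $k_0=1$ and $k_{d+1}=(d+1)k_d+1$. On $k_d$ routers, \grdy\ has competitive ratio at least $d/2$ for maximum flow time, however it breaks ties. Since $k_d\le3\cdot d!$, its ratio on $k$ routers is $\Omega(\log k/\log\log k)$.
\end{theorem}

We specify a packet by its path and key, which determine its release time. Adding a constant to all keys only shifts time, so negative values are harmless.

\begin{lemma}\label{lem:greedy}
For all integers $d\ge0$ and $w\ge1$ there is an instance on $k_d$ routers, with all keys negative, that has the following properties.
\begin{itemize}
\item[(i)] There is a plan with $\kappa_p\le\sigma_p\le\kappa_p+2w$ and $\sigma_p<0$ for all $p$.
\item[(ii)] In every execution of \grdy, at least $dw$ packets with path $\{k_d\}$ have not been forwarded by the start of slot $0$.
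\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
By (ii), \grdy\ forwards a packet of negative key in slot $dw-1$ or later, so its cost is at least $dw$. Adding $k_d$ to every slot of the plan in (i) makes it feasible, so $\opt\le2w+k_d$. Now let $w$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
For $d=0$ take the empty instance. To pass from $d$ to $g=d+1$, place $g$ copies of the instance for $d$ side by side, keeping their keys. Let $e_1<\dots<e_g$ be the last routers of the copies, and append a router $x$. Let $Z\ge(g+1)w$ be a large integer. Add the following packets:
\begin{itemize}
\item for each $i\in[1,g]$, $w$ \emph{short} packets with path $\{e_i\}$ and key $(i-1)w-1$;
\item for each $i\in[1,g]$ and each key in $[(i-1)w,iw)$, one \emph{long} packet with path $[e_i,x]$;
\item for each key in $[gw,Z)$, one \emph{stream} packet with path $\{x\}$.
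\end{itemize}
We prove (i) and (ii) with $Z$ in place of $0$. Subtracting $Z$ from all keys and slots then finishes the proof.

For (i), the copies keep their negative slots. Each long or stream packet gets its key as its slot. The short packets at $e_i$ get the slots in $[iw,(i+1)w)$. Any other packet with one of these slots starts at $e_{i+1}$ or at $x$, so there is no conflict. All slots are less than $Z$ and exceed the keys by at most $2w$.

For (ii), the new packets are released in slot $0$ or later, so each copy runs undisturbed in the negative slots. In slot $0$, router $e_i$ therefore holds at least $dw$ packets with negative keys. Its $w$ short packets arrive in slot $(i-1)w\le dw$. Hence in every slot of $[0,gw)$ it holds a packet with key less than $(i-1)w$. It prefers that packet to the long packets that start at $e_i$. So no long packet moves before slot $gw$, and $x$ forwards nothing before slot $gw$.

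Exactly $Z$ packets have $x$ on their path, so at least $gw$ of them still need $x$ at the start of slot $Z$. The packets outside the stream do not depend on $Z$, and their keys are smaller than all stream keys. They form a favored set once they are all released. By Lemma~\ref{lem:drain}, they are all delivered before slot $Z$ if $Z$ is large enough. The $gw$ remaining packets are then stream packets.
\end{proof}

\section{Average Flow Time with Extra Speed}\label{sec:avg}

We now show that the guarantee of Section~\ref{sec:max} has no analogue for average flow time, even with constant extra speed. In the lower bound the algorithm may forward $s$ packets per router and step, and may also move a packet across any number of routers within one step. This covers the model in which a transmission takes time $1/s$: assign each transmission to the step in which it ends.

\begin{theorem}\label{thm:avg}
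Let $s\ge1$ and $B\ge2$ be integers, and let $\log_2k\ge(12B)^{2s+1}$. On $k$ routers, every randomized online algorithm with speed $s$ has competitive ratio at least $B/12$ for total flow time against an oblivious adversary.
\end{theorem}

Thus the ratio is $\Omega((\log k)^{1/(2s+1)})$ for fixed $s$, and a constant ratio needs $s=\Omega(\log\log k)$. For comparison we record a simple upper bound, proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:log}
There is a deterministic algorithm with speed $\floor{\log_2k}+1$ that is $1$-competitive for total flow time.
\end{proposition}

The instance is built from gadgets. A gadget releases packets with nested paths, more than the algorithm can serve in the time given. It then marks some of them at random. The offline schedule has already delivered the marked packets, but the algorithm still holds half of them. Their way is now obstructed by a sequence of smaller gadgets that moves from left to right. To deliver them, the algorithm must spend a small fraction of its speed on overtaking this sequence. These fractions add up over the depths of the recursion and exceed $s$.

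\subsection{The Instance}

Set
\[
m=2s,\qquad K=8B^m,\qquad H=8sK,\qquad U=4H,\qquad R=U-2,\qquad M=128B,
\]
so that $U=mMB^{m-1}$. Fix a forest of $N=\sum_{j=0}^{m-1}MB^{m-1-j}$ complete $B$-ary trees, each with levels $0$ (the root) to $m-1$. Then $N\le2U/m$. The number $V$ of nodes in the forest satisfies
\begin{equation}\label{eq:V}
V\le2NB^{m-1}\le4UB^{m-1}/m,\qquad\text{and hence}\qquad (m+1)V\le UK/B .
\end{equation}

\noindent{\bf Layouts:} A \emph{layout} of depth $h\in\{0,\dots,H-1\}$ is a stretch of consecutive routers in which each node $v$ of the forest has an interval $I_v$. For a leaf, $I_v$ consists of one router, called a \emph{gate}, followed by the \emph{tail} of $v$. For any other node, $I_v$ consists of the intervals of its children followed by the tail of $v$. The intervals of the roots lie side by side. At depth $H-1$ each tail is one router. At depth $h<H-1$ each tail consists of $R$ consecutive layouts of depth $h+1$.

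The interval of a node of level $j$ contains $B^{m-1-j}$ gates of its layout. The tail of $v$ meets only the intervals of $v$ and its ancestors.

A layout of depth $H-1$ has at most $2V\le VU$ routers, and each step towards depth $0$ multiplies the length by at most $V(R+1)\le VU$. We have $H=64sB^{2s}$ and $VU\le2^{17}sB^{6s-1}\le B^{23s}$. So the binary logarithm of the length at depth $0$ is at most
\[
H\log_2(VU)\le1472\,s^2B^{2s+1}\le(12B)^{2s+1},
\]
and this layout fits on the line.

\medskip
\noindent{\bf Gadgets:} Fix any integer $D\ge k$, and put $D_h=DU^{H-1-h}$ and $T_h=KD_h$. A \emph{gadget} of depth $h$, launched at time $t_0$ on a layout of depth $h$, does the following.
\begin{enumerate}
\item At time $t_0$ it releases $D_h$ packets with path $I_v$ for every node $v$.
\item It gives each tree a \emph{type} $j\in\{0,\dots,m-1\}$. The assignment is uniformly random, using fresh randomness, subject to exactly $MB^{m-1-j}$ trees having type $j$. In a tree of type $j$ the nodes of level $j$ are \emph{marked}. There are exactly $U$ marked nodes.
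\item Its \emph{window} is $J=[t_0+D_h,\ t_0+D_h+T_h)$. If $h<H-1$, cut $J$ into $U$ consecutive parts $J^0,\dots,J^{U-1}$ of length $T_{h+1}$. For every marked node $v$ and every $u\in\{1,\dots,R\}$, launch a \emph{child} gadget of depth $h+1$ on the $u$th layout in the tail of $v$. Choose its launch time so that its window is $J^u$; this time lies in $J^{u-1}$.
\end{enumerate}
The instance consists of one gadget of depth $0$ launched at time $0$, together with all its descendants. There are $(UR)^h$ gadgets of depth $h$. Let
\[
\Gamma=\sum_{h=0}^{H-1}(R/U)^h,\qquad W=\Gamma\,UD_0T_0 .
\]
Since $(R/U)^h\ge1-2H/U=1/2$, we have $\Gamma\ge H/2=4sK$.

\subsection{Analysis of the Instance}

The theorem rests on two estimates.

\begin{lemma}\label{lem:optavg}
For every outcome of the random choices, $\opt\le3W/B$.
\end{lemma}

\begin{lemma}\label{lem:algavg}
Every online algorithm with speed $s$ has expected total flow time at least $W/4$.
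\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
By the two lemmas, some fixed outcome has $\mathbb E[\alg]\ge W/4$ and $\opt\le3W/B$. Since $W$ grows without bound with $D$, the algorithm is not $c$-competitive for any $c<B/12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:optavg}]
Consider a gadget of depth $h$ launched at $t_0$. Give the $D_h$ packets of each node $D_h$ consecutive slots, starting from
\begin{itemize}
\item $t_0$, for a marked node;
\item $t_0+iD_h$, for a node of level $i$ below a marked node;
\item $t_0+T_h+(i+1)D_h$, for a node of level $i$ above a marked node.
\end{itemize}
Marked nodes have disjoint intervals, and so do nodes of the same level. Since $m\le K$, there is no conflict within the gadget. All its slots lie in $[t_0,\,t_0+T_h+mD_h)$.

By induction from the bottom, the $u$th child of a marked node $v$ and all descendants of that child use only slots in $J^{u-1}\cup J^u\cup J^{u+1}\subseteq J$. Different children use disjoint layouts. The only packets of the gadget that cross the tail of $v$ belong to $v$ or its ancestors, and their slots lie outside $J$. So we have a plan, and it is feasible because $\sigma_p\ge r_p$.

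The flow time of $p$ is at most $\sigma_p-r_p+k+1$, and $k\le D_h$. So each packet of the gadget has flow time at most $(m+1)D_h$, plus $T_h$ if its node lies above a marked node. A tree of type $j$ has at most $B^j/(B-1)$ such nodes, so the gadget has at most $U/(B-1)\le2U/B$ of them. By \eqref{eq:V}, the packets of the gadget cost at most
\[
(m+1)VD_h^2+(2U/B)D_hT_h\le3UD_hT_h/B .
\]
Finally, $\sum_h(UR)^h\,UD_hT_h=W$.
\end{proof}

It remains to prove Lemma~\ref{lem:algavg}. Fix the random bits of the algorithm, and let $v$ be a marked node of some gadget. A packet of $v$ is a \emph{straggler} if, when the window of the gadget begins, some gate in $I_v$ has not yet forwarded it. A straggler is then to the left of the tail of $v$. Let $X_v$ be the number of stragglers of $v$, and let $Y_v$ be the number of them that are delivered by the end of the window. Let $\mathcal M_h$ be the set of marked nodes in all gadgets of depth $h$.

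\begin{lemma}\label{lem:X}
$\mathbb E\bigl[\sum_{v\in\mathcal M_h}X_v\bigr]\ge(UR)^h\,UD_h/2$.
\end{lemma}

\begin{proof}
Fix a gadget of depth $h$ by its position in the recursion. Condition on the choices of all gadgets other than this one and its descendants. Its children are launched inside its window, so the schedule before the window is now determined and does not depend on its types.

Let $c_{\tau,j}$ be the number of packets of level $j$ in tree $\tau$ that have passed all gates in their interval when the window begins. The tree has $B^{m-1}$ gates, and each has forwarded at most $sD_h$ packets since the launch. Hence
\[
\sum_jB^{m-1-j}c_{\tau,j}\le sD_hB^{m-1}.
\]
Tree $\tau$ has type $j$ with probability $MB^{m-1-j}/N$. So the expected number of packets of marked nodes that are not stragglers is
\[
\sum_\tau\sum_j\frac{MB^{m-1-j}}{N}\,c_{\tau,j}\le MsD_hB^{m-1}=UD_h/2 .
\]
The marked nodes have $UD_h$ packets in all. Summing over the $(UR)^h$ gadgets proves the lemma.
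\end{proof}

\begin{lemma}\label{lem:Y}
For every outcome, $\sum_{h}U^{-(h+1)}\sum_{v\in\mathcal M_h}Y_v\le sT_0$.
\end{lemma}

\begin{proof}
Fix the instance and the schedule. \emph{Select} one marked node of the top gadget uniformly at random. Repeat this in each of the $R$ child gadgets in the tail of the selected node, and so on down the recursion. A node of $\mathcal M_h$ is selected with probability $U^{-(h+1)}$. It therefore suffices to show that $\sum_{v\text{ selected}}Y_v\le sT_0$ for every selection.

For each gadget with a selected node $v$ we define a nondecreasing map $\gamma$ from its window $J$ to the tail of $v$. At depth $H-1$ the map is constant. At smaller depths it is the first router of the tail on $J^0$, the map of the $u$th child on $J^u$ for $1\le u\le R$, and the last router of the tail on $J^{U-1}$. The map of the top gadget extends all the others.

Consider a packet counted by $Y_v$ for a selected node $v$ with window $J$. Let $\pi(t)$ be its position at the start of step $t$, taken to be $b_p+1$ after delivery. The packet is to the left of the tail when $J$ begins, and beyond the tail when $J$ ends. So there is a first $t\in J$ with $\pi(t+1)>\gamma(t)$. We have $\pi(t)\le\gamma(t)$: this is clear if $t$ is the first step of $J$, and otherwise $\pi(t)\le\gamma(t-1)\le\gamma(t)$. Thus router $\gamma(t)$ forwards the packet in step $t$.

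The top window has $T_0$ steps, and in each step $t$ router $\gamma(t)$ forwards at most $s$ packets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algavg}]
A straggler of depth $h$ that is not delivered by the end of its window has flow time at least $T_h=T_0U^{-h}$. Therefore
\begin{align*}
\mathbb E[\alg]
&\ge UT_0\cdot\mathbb E\Bigl[\sum_hU^{-(h+1)}\sum_{v\in\mathcal M_h}(X_v-Y_v)\Bigr]\\
&\ge UT_0\,(\Gamma D_0/2-sT_0) &&\text{[Lemmas~\ref{lem:X} and \ref{lem:Y}]}\\
&\ge UT_0\,\Gamma D_0/4=W/4. &&\text{[$T_0=KD_0$ and $\Gamma\ge4sK$]}\qedhere
\end{align*}
\end{proof}

\section{Conclusion}

Maximum flow time on a line admits a constant competitive ratio through a local rule. \grdy\ does not achieve this, but it does once its priorities are rounded and the ties go to the packet that travels furthest. The rounding is affordable because its cost is a fraction of the algorithm's own. For average flow time, no constant speed gives a constant ratio.

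Two quantitative gaps remain. The best ratio for maximum flow time lies between $4/3$~\cite{BFLSS} and $7$. The speed needed for a constant ratio for average flow time lies between $\Omega(\log\log k)$ and $O(\log k)$. Our upper bound uses the linear order of the routers in Lemmas~\ref{lem:drain} and~\ref{lem:order}, and we do not know whether a constant ratio for maximum flow time is possible on rings or trees.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:log}}

\begin{proof}
The \emph{anchor} of a packet is the unique router on its path whose index is divisible by the highest power of two. If this power is $2^c$, the packet has \emph{class} $c$. There are at most $\floor{\log_2k}+1$ classes. In each step, each router forwards one available packet of every class, if it has one.

A packet of class $c$ with anchor $x$ has its path inside $(x-2^c,x+2^c)$. Hence packets of the same class with different anchors never compete. Fix $x$, and let $\Pi$ be the set of packets with anchor $x$.

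Suppose that some packet of $\Pi$ released by slot $\theta$ needs $x$ at the start of that slot. Consider the rightmost router in $[1,x]$ at which a packet of $\Pi$ is available in slot $\theta$. It forwards a packet of $\Pi$, so by (S2) it must be $x$. Thus $x$ forwards a packet of $\Pi$ in every slot in which a released packet of $\Pi$ needs it. It follows that, for each $i$, the $i$th packet of $\Pi$ passes $x$ no later than the $i$th packet of $\Pi$ does in $\opt$.

Each router beyond $x$ receives at most one packet of $\Pi$ per slot, and none is released there. So no packet of $\Pi$ waits after passing $x$. By (S2) and (S3), the total flow time of $\Pi$ is at most its total flow time in $\opt$. Summing over $x$ completes the proof.
\end{proof}

\end{document}
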